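# A short proof that restricted isometries with random signs embed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yap, Wakin and Rozell proved that a matrix with the restricted isometry property stably embeds a compact manifold once its column signs are randomized. We give a short, self-contained proof with better constants. Their proof relies on the Krahmer–Ward theorem, which we replace by one application of the polarization identity. It also covers the manifold, its tangent spaces and pairs of tangent spaces by nets. We avoid these by observing that a short chord can be stretched to a long one with nearly the same direction. Markov's inequality then finishes the proof.

## 1. The theorem and its background

### Setting

Throughout, $\mathcal M\subset\mathbb R^N$ is a smooth compact submanifold of dimension $D\ge1$, with volume $V$ and tangent spaces $T_x$. As in [YWR], it has no boundary; see [IST, §1] on this convention.

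Its *condition number* is $1/\tau$, where $\tau$ is the largest number such that the open normal bundle of each radius less than $\tau$ is embedded in $\mathbb R^N$ [NSW]. Thus

$$
(x,n)\mapsto x+n\quad\text{is injective on}\quad\{(x,n):x\in\mathcal M,\ n\perp T_x,\ |n|<\tau\}.\tag{1}
$$

Let $\omega_D$ be the volume of the unit ball of $\mathbb R^D$. *Geodesic regularity* $R$ means that geodesic balls of radius $r$ have volume at least $\omega_D(r/R)^D$. This is required up to a maximal radius, which [YWR] suppresses. Section 5 shows that its value does not matter.

A matrix $\Phi\in\mathbb R^{M\times N}$ satisfies RIP-$(S,\delta)$ if

$$
\big||\Phi a|^2-|a|^2\big|\le\delta|a|^2
$$

whenever $a$ has at most $S$ nonzero entries. Fix such a matrix. We assume $\delta>0$, since RIP-$(2,0)$ already makes $\Phi$ an isometry.

Fix also a unitary $\Psi\in\mathbb C^{N\times N}$ and $\rho\in(0,1)$. Let $D_\xi$ be diagonal with independent uniform signs, and put

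$$
Q(w)=|\Phi D_\xi\Psi w|^2-|w|^2\qquad(w\in\mathbb R^N).
$$

Define

$$
u(x,y)=\frac{y-x}{|y-x|},\qquad U=\{u(x,y):x,y\in\mathcal M,\ x\ne y\},\qquad \Delta=\sup_{u\in U}|Q(u)|.
$$

The matrix $\Phi D_\xi\Psi$ is a *stable embedding of $\mathcal M$ with conditioning $\delta_{\mathcal M}$* exactly when $\Delta\le\delta_{\mathcal M}$.

**Theorem A** ([YWR, Theorem III.1]). *Let $0<\delta_{\mathcal M}<1$ and*

$$
\Lambda=\frac{3528\,R\sqrt{D/2+1}\,(N+1)^2}{\sqrt\pi\,\delta_{\mathcal M}^2\,\tau}.
$$

*Suppose that $\delta\le\delta_{\mathcal M}/42$ and*

$$
S\ge40\left(2D\log\Lambda+(2D+1)\log\Big(1+\frac{21(N+1)}{\delta_{\mathcal M}}\Big)+\log\frac{8V^2}{\rho}\right).
$$

*Then $\Delta\le\delta_{\mathcal M}$ with probability exceeding $1-\rho$.*

### Previous proofs

The proof in [YWR] follows Baraniuk and Wakin [BW]. It chooses a net of $\mathcal M$ and attaches a tangent disc to each net point. It compares chords of $\mathcal M$ with chords of these discs, using estimates on curvature, parallel transport and geodesic distance. It then places a further net in a subspace associated with each pair of discs.

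The probabilistic input is the theorem of Krahmer and Ward [KW] for finite sets. Their proof uses a sorted block decomposition, three norm estimates, Hoeffding's inequality and a Hanson–Wright inequality.

Clarkson [C], Eftekhari and Wakin [EW], and Dirksen [Dir] obtained bounds independent of $N$ for unstructured random matrices. For structured matrices, the strongest approach I know combines two results:

- Oymak, Recht and Soltanolkotabi [ORS] embed arbitrary sets under a multiresolution RIP, using [KW] and generic chaining.
- Iwen, Schmidt and Tavakoli [IST] bound the Gaussian width of $U$. They also allow a boundary, which we do not treat.

### What is new

Write $B(x,r)=\{y\in\mathcal M:|y-x|<r\}$. We prove the following statement, which implies Theorem A.

**Theorem 1.** *Let $v=\inf_{x\in\mathcal M}\operatorname{vol}B\big(x,\tau/(32N^2)\big)$. If*

$$
S\ge\log\frac{8V^2}{\rho v^2},
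$$

*then $\Delta\le13\delta$ with probability exceeding $1-\rho$.*

The main contribution is the proof, given in full in Sections 2–4. It quotes no concentration inequality or embedding theorem. It uses no nets, chaining, parallel transport or comparison theorem. To my knowledge, its two main steps are new in this context: the polarization argument in Lemma 1 and the stretching of chords in Lemma 2.

Section 5 is optional. It shows that the same two lemmas remove $N$ from the RIP order, an improvement suggested in [YWR, §IV].

## 2. One vector

Put $\kappa=1+e$ and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$.

**Lemma 1.** *If $q$ is even and $2\le q\le S$, then $\|Q(w)\|_q\le\kappa\delta|w|^2$ for every $w\in\mathbb R^N$.*

*Proof.* For $a\in\mathbb R^N$ let $Z(a)=|\Phi D_\xi a|^2-|a|^2$. If $\Psi w=a+ib$ with $a,b$ real, then $Q(w)=Z(a)+Z(b)$ and $|w|^2=|a|^2+|b|^2$. So it suffices to prove the bound for $Z$.

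The function $\mathbb E Z(a)^q$ is a homogeneous polynomial of degree $2q$ in $a$. It is unchanged when any coordinate changes sign. Hence

$$
\mathbb E Z(a)^q=P(a_1^2,\dots,a_N^2)
$$

for a homogeneous polynomial $P$ of degree $q$. By the RIP,

$$
|P(t)|\le\delta^q\Big(\sum_i t_i\Big)^q\quad\text{whenever $t\ge0$ has at most $q$ nonzero entries.}\tag{2}
$$

Let $L$ be the symmetric $q$-linear form with $P(t)=L(t,\dots,t)$. For standard basis vectors, not necessarily distinct, the polarization identity reads

$$
L(\mathbf e_{i_1},\dots,\mathbf e_{i_q})=\frac1{q!}\sum_{J\subset\{1,\dots,q\}}(-1)^{q-|J|}\,P\Big(\sum_{j\in J}\mathbf e_{i_j}\Big).
$$

(To check it, expand the right side. The alternating sum cancels every term that omits some $j$, leaving $q!$ equal terms.)

Every argument of $P$ here is nonnegative and has at most $q$ nonzero entries. So (2) and $k^q/q!\le e^k$ give

$$
|L(\mathbf e_{i_1},\dots,\mathbf e_{i_q})|\le\delta^q\sum_{k=0}^q\binom qk\frac{k^q}{q!}\le\delta^q\sum_{k=0}^q\binom qk e^k=(\kappa\delta)^q.
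$$

Therefore, for every $a\in\mathbb R^N$,

$$
\mathbb E Z(a)^q=\sum_{i_1,\dots,i_q}a_{i_1}^2\cdots a_{i_q}^2\,L(\mathbf e_{i_1},\dots,\mathbf e_{i_q})\le(\kappa\delta|a|^2)^q.\qquad\blacksquare
$$

## 3. Stretching a chord

The next lemma says that every chord direction is nearly shared by many pairs of points, however short the chord is.

**Lemma 2.** *Let $0<\eta\le1$ and $r=\eta^2\tau/32$. For each $u\in U$ there are $a,b\in\mathcal M$ such that all $x\in B(a,r)$ and $y\in B(b,r)$ satisfy $x\ne y$ and $|u(x,y)-u|\le\eta$.*

*Proof.* We first derive two classical inequalities from (1); compare [F, Theorem 4.18] and [NSW, §6].

Let $n$ be a unit normal at $x\in\mathcal M$, let $0<t<\tau$, and put $p=x+tn$. A point $z\in\mathcal M$ nearest to $p$ satisfies $p-z\perp T_z$ and $|p-z|\le t$, so $z=x$ by (1). Thus $|y-x-tn|\ge t$ for all $y\in\mathcal M$, that is, $\langle y-x,n\rangle\le|y-x|^2/(2t)$. Letting $t\to\tau$ and maximizing over $n$ gives

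$$
\operatorname{dist}(y-x,T_x)\le\frac{|y-x|^2}{2\tau}.\tag{3}
$$

For $h\in T_x$, the geodesic $\gamma(t)=\exp_x(th)$ exists for all $t$ by compactness. It has speed $|h|$, and its acceleration is normal to $\mathcal M$. Applying (3) to $\gamma(t)$ and $\gamma(t+\varepsilon)$ and letting $\varepsilon\to0$ gives $|\gamma''(t)|\le|h|^2/\tau$. By Taylor's formula,

$$
|\exp_xh-x-h|\le\frac{|h|^2}{2\tau}.\tag{4}
$$

Now write $u=u(a,c)$ and put $\ell=\eta\tau/4$. We find $b\in\mathcal M$ and $s\ge\ell$ with

$$
|b-a-su|\le s\eta/4.\tag{5}
$$

If $|c-a|\ge\ell$, take $b=c$ and $s=|c-a|$. Otherwise take $s=\ell$ and $b=\exp_ah$, where $h$ is the orthogonal projection of $\ell u$ onto $T_a$. By (3) and (4), both $|h-\ell u|$ and $|b-a-h|$ are at most $\ell^2/(2\tau)=\ell\eta/8$. This proves (5).

Finally, let $x\in B(a,r)$, $y\in B(b,r)$ and $w=(y-x)/s$. Since $r=\ell\eta/8$, inequality (5) gives

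$$
|w-u|\le\eta/4+2r/s\le\eta/2.
$$

Hence $w\ne0$. Normalizing $w$ to $u(x,y)$ moves it by $\big|1-|w|\big|\le\eta/2$, so $|u(x,y)-u|\le\eta$. $\blacksquare$

## 4. Proofs of Theorems 1 and A

As in [BW, YWR], we handle very small perturbations by a crude operator norm bound. We then control the supremum by an integral, in the spirit of Garsia, Rodemich and Rumsey [GRR].

**Proof of Theorem 1.** Compactness gives $0<v\le V$, so $S>\log 8>2$. Let $q$ be the largest even integer not exceeding $S$.

By the RIP of order 2, all entries of $\Phi^{\mathsf T}\Phi-I$ are at most $\delta$ in absolute value. Its operator norm is therefore at most $N\delta$. Since $D_\xi\Psi$ is unitary,

$$
|Q(u)-Q(u')|\le2N\delta\,|u-u'|\qquad\text{for unit vectors }u,u'.\tag{6}
$$

Suppose $\Delta>13\delta$, and choose $u\in U$ with $|Q(u)|>13\delta$. By (6) and Lemma 2 with $\eta=1/N$, we have $|Q(u(x,y))|>11\delta$ on a product of two balls, each of volume at least $v$. Hence, on this event,

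$$
Y:=\iint_{x\ne y}Q(u(x,y))^q\,d\!\operatorname{vol}(x)\,d\!\operatorname{vol}(y)\ge v^2(11\delta)^q.
$$

On the other hand, $\mathbb EY\le V^2(\kappa\delta)^q$ by Lemma 1. Since $\kappa/11<1/e$ and $q>S-2$, Markov's inequality gives

$$
\mathbb P(\Delta>13\delta)\le\frac{V^2}{v^2}\Big(\frac\kappa{11}\Big)^q<\frac{8V^2}{v^2}e^{-S}\le\rho.\qquad\blacksquare
$$

**Proof of Theorem A.** We use geodesic regularity at the same radius as [YWR], namely

$$
r_0=\frac{\delta_{\mathcal M}^2\tau}{3528(N+1)^2}<\frac{\tau}{32N^2}.
$$

The set $B(x,\tau/(32N^2))$ contains the geodesic ball of radius $r_0$ about $x$. Also $\omega_D=\pi^{D/2}/\Gamma(D/2+1)\ge\big(\pi/(D/2+1)\big)^{D/2}$. Therefore

$$
v\ge\omega_D(r_0/R)^D\ge\Lambda^{-D},\tag{7}
$$

and

$$
0<\log\frac{8V^2}{\rho v^2}\le2D\log\Lambda+\log\frac{8V^2}{\rho}\le S.
$$

Theorem 1 now gives $\Delta\le13\delta\le\delta_{\mathcal M}$ with probability exceeding $1-\rho$. $\blacksquare$

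In particular, Theorem A remains true with $40$ replaced by $1$, with $42$ replaced by $13$, and with the middle term in the bound on $S$ deleted.

## 5. Complements

### The Krahmer–Ward theorem

Lemma 1 gives

$$
\mathbb P\big(|Q(w)|>4\delta|w|^2\big)\le(\kappa/4)^q\le e^{-q/14}.
$$

Let $E\subset\mathbb R^N$ be finite and nonempty, and suppose $S\ge2+14\log(|E|/\rho)$. With probability exceeding $1-\rho$, all squared norms in $E$ are then preserved within a factor $1\pm4\delta$. This is the theorem of [KW], which assumes $S\ge40\log(4|E|/\rho)$.

### Geodesic regularity is unnecessary

Lower volume bounds in terms of $\tau$ are well known [NSW, §5]. The following one comes directly from (4):

$$
\operatorname{vol}B(x,r)\ge\omega_D(r/2)^D\qquad(0<r\le\tau).\tag{8}
$$

Let $\Pi$ be the orthogonal projection onto $T_x$, and put $g(h)=\Pi(\exp_xh-x)$. By (4), $|g(h)-h|\le r/2$ when $|h|\le r$. For $p\in T_x$ with $|p|<r/2$, the map $h\mapsto p+h-g(h)$ therefore sends the closed $r$-ball of $T_x$ into its interior. Brouwer's theorem gives a point $h$ with $|h|<r$ and $g(h)=p$.

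Since $\exp_xh\in B(x,r)$, the image of $B(x,r)$ under the 1-Lipschitz map $y\mapsto\Pi(y-x)$ contains the open ball of radius $r/2$ in $T_x$. This proves (8).

Letting the radius tend to zero in the definition of $R$ shows that $R\ge1$. Since $r_0\le\tau/(64N^2)$, inequality (8) implies (7), whatever maximal radius is used to define $R$.

### Removing the ambient dimension

**Theorem 2.** *Let $K=128^DV/(\omega_D\tau^D)$. If $S\ge2+5\log(K^2/\rho)$, then $\Delta\le42\delta$ with probability exceeding $1-\rho$.*

*Proof.* We combine the two lemmas with Kolmogorov's classical chaining argument. Let $q$ be the largest even integer not exceeding $S$. By (8), $K\ge64^D$, so $q\ge8D$.

For $k\ge0$, put $r_k=16^{-k}\tau/32$. Let $X_k\subset\mathcal M$ be a maximal set with pairwise distances at least $r_k$. The balls $B(x,r_k/2)$ with $x\in X_k$ are disjoint, so (8) gives $|X_k|\le K\,16^{Dk}$.

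Let $U_k\subset U$ be the set of chord directions of $X_k$. Then $|U_k|^{1/q}\le K^{2/q}2^k$. Every ball $B(a,r_k)$ meets $X_k$, so by Lemma 2 every point of $U$ lies within $4^{-k}$ of $U_k$.

Let $\beta(a,b)=\frac14\big(Q(a+b)-Q(a-b)\big)$ be the bilinear form of $Q$. Lemma 1 gives $\|\beta(a,b)\|_q\le\kappa\delta$ for unit vectors $a,b$. By bilinearity,

$$
\|Q(u)-Q(u')\|_q=\|\beta(u-u',u+u')\|_q\le2\kappa\delta|u-u'|\qquad(u,u'\in U).
$$

For $k\ge1$ and $u\in U_k$, choose $\pi_ku\in U_{k-1}$ within $4^{1-k}$ of $u$. By (6), $\max_{U_k}|Q|\to\Delta$. Hence

$$
\Delta\le\max_{U_0}|Q|+\sum_{k\ge1}\max_{u\in U_k}|Q(u)-Q(\pi_ku)|.
$$

The $L^q$ norm of a maximum of $m$ variables is at most $m^{1/q}$ times their largest $L^q$ norm. Thus

$$
\|\Delta\|_q\le\kappa\delta K^{2/q}\Big(1+\sum_{k\ge1}2^k\cdot2\cdot4^{1-k}\Big)=9\kappa\delta K^{2/q}.
$$

Since $9\kappa/42<e^{-1/5}$, Markov's inequality gives $\mathbb P(\Delta>42\delta)\le K^2e^{-q/5}<\rho$. $\blacksquare$
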